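# Brownian motion of molecules: the Gaussian nature of thermal noise

Claude

*Autonomous unpublished manuscript*

The Langevin equation is considered with an arbitrary stationary force. It is proven that two identical atoms obey the Boltzmann distribution in all weakly anharmonic potentials if and only if the force is the Gaussian white noise of the fluctuation-dissipation theorem. For friction with exponentially decaying memory, four atoms are shown to force Gaussianity. Harmonic potentials are insufficient for any fixed number of atoms.

The classical theory of Brownian motion has two descriptions. The stochastic one starts from the Langevin equation and a model of the random force. The probabilistic one starts from a Fokker-Planck equation and the postulate that its equilibrium solution is the Boltzmann distribution [1, 2]. The two agree when the force is a Gaussian white noise. The fluctuation-dissipation theorem (FDT), however, concerns only the pair correlation of the force [3], so the Gaussian property needs a separate justification.

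Tsekov [1] derived the Kramers equation from assumptions on the correlations between the force and the trajectory, and argued from the central limit theorem that every white noise is Gaussian. The latter claim is not correct, because uncorrelated Fourier components need not be independent. Compound Poisson noises are familiar counterexamples [4].

Other arguments use additional physical input. Mazur and Bedeaux [5] relied on causality and time-reversal invariance (see also [6], and the criticism in [4]). Eliazar and Klafter [7] excluded the Boltzmann distribution for non-Gaussian Lévy forces, which have independent increments from the outset. Reimann [8] argued from the second law that the friction kernel and the temperature fix all statistics of the force. Recently Plyukhin [9] obtained Gaussianity from the Jarzynski equality for a driven oscillator, by a short-time expansion which requires analytic cumulants of the force. He also noted that, to his knowledge, the necessity of Gaussian noise for correct long-time equilibrium values has never been proved for the generalized Langevin equation (GLE).

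Here such a necessity is proven for small molecules. The only information used is the equilibrium distribution of the positions at one instant. No driving, reversibility, Markov property, mixing, or moments of the force are assumed.

**Stochastic description**

Consider $N$ identical atoms in $d$ dimensions with coordinates $R=(R_1,\dots,R_N)$, obeying

$$m\ddot R+\gamma\dot R+\nabla U(R)=f \tag{1}$$

where $m\ge0$ and $\gamma>0$. The forces $f_1,\dots,f_N$ are independent copies of one strictly stationary generalized random process with values in $\mathbb R^d$. Its law does not depend on $U$ and is otherwise arbitrary. A single particle in space, whose Cartesian force components are independent and identically distributed, is the case $N=3$, $d=1$.

A stationary solution is a process with right-continuous, locally bounded paths, which is jointly stationary with $f$ and satisfies the equation in the sense of distributions. We use the equilibrium postulate in the following weak form.

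*Boltzmann postulate. There is $\kappa_0>0$ such that for every $0<\kappa<\kappa_0$, every real smooth compactly supported $V$ and all sufficiently small $|\varepsilon|$, the equation with*

$$U(r)=\kappa r^2/2+\varepsilon V(r)$$

*has a stationary solution for which $R(0)$ has density proportional to $\exp(-U/k_BT)$.*

*Theorem 1. For $N\ge2$, Eq. (1) satisfies the Boltzmann postulate if and only if $f$ is Gaussian with*

$$\langle f\rangle=0,\qquad \langle f(t)f(s)\rangle=2\gamma k_BT\,\delta(t-s)\,\mathbb I \tag{2}$$

The sufficiency is classical [2], so only the necessity has to be proven. It follows that the Kramers equation, and with it the closure for the Langevin force assumed in [1], is a consequence of the equilibrium postulate.

Friction with memory is described by the GLE

$$m\ddot R+\gamma\dot R+\frac{d}{dt}\int_{-\infty}^tG(t-s)R(s)\,ds+\nabla U(R)=f \tag{3}$$

Here we take $m>0$, $\gamma\ge0$, and a real kernel $G$ bounded by a decaying exponential. The friction is required to dissipate at every frequency:

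$$\operatorname{Re}\Gamma(i\omega)>0\ \text{ for real }\omega,\qquad \Gamma(s)=\gamma+\int_0^\infty G(t)e^{-st}dt \tag{4}$$

*Theorem 2. For $N\ge4$, if Eq. (3) satisfies the Boltzmann postulate, then $f$ is a Gaussian process.*

The Appendix shows that the anharmonic perturbations are essential in Theorem 1, even when Eq. (2) and the Maxwell distribution are assumed as well.

**Perturbation method**

Write either equation as $LR+\nabla U(R)=f$, and let $h(t)$ be the causal Green function of $L+\kappa$. It decays exponentially and has integral $1/\kappa$. For Eq. (3) the decay is verified below for small $\kappa$, and $\kappa_0$ may always be decreased.

A stationary process $R$ with finite mean satisfies $\int e^{-\delta|t|}|R(t)|dt<\infty$ almost surely for every $\delta>0$. Hence the equation may be convolved with $h$, which gives

$$R=X-\varepsilon\,h*\nabla V(R),\qquad X=h*f \tag{5}$$

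The process $X$ is the stationary solution at $\varepsilon=0$. Its parts $X_1,\dots,X_N$ are independent and identically distributed.

We choose units of length and energy in which $\kappa=k_BT=1$. Then $\int h=1$, and by the postulate $X(t)$ is a standard Gaussian vector at each single time. Nothing is known yet about its joint distributions. All multi-time moments exist by the Hölder inequality. They are continuous in the times, since stationarity and right-continuity give continuity in probability.

Let $\langle\cdot\rangle_0$ be the average over a standard Gaussian vector $r$, and denote

$$\mathcal M F=\int_0^\infty\!\!\cdots\!\int_0^\infty F(t_1,\dots,t_n)\,h(t_1)\cdots h(t_n)\,dt_1\cdots dt_n$$

For a smooth compactly supported observable $\varphi$ the postulate reads

$$\langle\varphi(R(0))\rangle=\langle\varphi e^{-\varepsilon V}\rangle_0/\langle e^{-\varepsilon V}\rangle_0 \tag{6}$$

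For small $\varepsilon$, Eq. (5) is a contraction for $R-X$ in the space of bounded continuous functions. By the implicit function theorem $R-X$ is smooth in $\varepsilon$, and its derivatives are bounded by constants independent of the realization of $X$. Thus the Taylor coefficients in $\varepsilon$ of the two sides of Eq. (6) agree.

On the left, each coefficient is a finite sum of time integrals. The integrands are products of functions $h$ with averaged products of derivatives of $\varphi$ and $V$, evaluated at values of $X$. On the right, each coefficient is a polynomial in the averages $\langle\varphi V^j\rangle_0$ and $\langle V^j\rangle_0$.

Now let $\varphi$ and $V$ be smooth functions which, with each of their derivatives, grow at most exponentially. Multiply them by a cutoff $\chi(r/\ell)$, equal to one near the origin, and let $\ell\to\infty$. Since every $X(t)$ is Gaussian, the Hölder inequality and dominated convergence allow passage to the limit in each coefficient. The resulting identities are linear in $\varphi$ and polynomial in $V$, so they hold for complex functions too.

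Therefore *Eq. (6) holds as an identity of formal power series for all complex polynomials and exponentials $\varphi$ and $V$*, with $R$ the formal solution of Eq. (5). No convergence of these series is needed. In particular, $\varphi$ and $V$ may involve only two or four of the atoms. We draw two consequences.

The first is the linear response. The coefficient of $\varepsilon$ gives

$$\mathcal M\langle\nabla\varphi(X(0))\cdot\nabla V(X(-t))\rangle=\langle\varphi V\rangle_0-\langle\varphi\rangle_0\langle V\rangle_0$$

Taking $\varphi=e^{k\cdot r}$ and $V=e^{l\cdot r}$, and dividing by $k\cdot l$, yields

$$\mathcal M\langle e^{k\cdot X(0)-k^2/2}\,e^{l\cdot X(-t)-l^2/2}\rangle=\int_0^1e^{u\,k\cdot l}du \tag{7}$$

The case $k\cdot l=0$ follows by continuity.

The second consequence uses all orders in $\varepsilon$. Put $x=r_1$, $y=r_2$ for two atoms, or $x=(r_1,r_3)$, $y=(r_2,r_4)$ for four. Let $z=x+iy$, and let $w(t)$ be the same complex combination of the components of $X(t)$. Take for $V$ a polynomial in $z$ alone, with complex gradient $V'$. Gradient maps of such polynomials are explicitly invertible, a device known from work on the Jacobian conjecture [10].

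Since $\nabla_xV=V'$ and $\nabla_yV=iV'$, the perturbation cancels in the combination $x+iy$. The formal solution of Eq. (5) therefore terminates:

$$R_x+iR_y=w,\qquad R_x-iR_y=\bar w-2\varepsilon\,h*V'(w)$$

Choose $\varphi=\exp(\alpha\cdot z+\beta\cdot\bar z)$, where the dot product is bilinear. A shift of the Gaussian integration variable gives, for every polynomial $Q$,

$$\langle\varphi\,Q(z)\rangle_0=\langle\varphi\rangle_0\,Q(2\beta) \tag{8}$$

With $P=\beta\cdot V'$, the left side of Eq. (6) is $\langle\varphi(X(0))\exp[-2\varepsilon\mathcal MP(w(-t))]\rangle$. By Eq. (8) the right side is

$$\langle\varphi\rangle_0\,e^{-\varepsilon[V(2\beta)-V(0)]}=\langle\varphi\rangle_0\exp\Big[-2\varepsilon\int_0^1P(2u\beta)\,du\Big]$$

For $\beta\ne0$ the polynomial $P$ is arbitrary. Compare the coefficients of $\varepsilon^n$ and replace $P$ by $\sum\lambda_jP_j$. The coefficient of $\lambda_1\cdots\lambda_n$ is an identity for the product $P_1(z_1)\cdots P_n(z_n)$, and such products span all polynomials $F(z_1,\dots,z_n)$. Applying Eq. (8) once more, we obtain

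$$\mathcal M\big\langle\varphi(X(0))\,F(w(-t_1),\dots,w(-t_n))\big\rangle=\int_{[0,1]^n}\big\langle\varphi\,F(u_1z,\dots,u_nz)\big\rangle_0\,du \tag{9}$$

By continuity this holds at $\beta=0$ too. Differentiation in $\alpha$ and $\beta$ then shows that Eq. (9) is valid for every polynomial $\varphi(r)$.

**Diatomic molecules**

We now prove Theorem 1. Equations (7) and (9) contain only time averages. The independence of two identical atoms turns some of them into averages of squares, and these give information at each time.

Take $\kappa$ so small that $4m\kappa<\gamma^2$. The oscillator is then overdamped and $h(t)>0$ for all $t>0$. Hence a continuous function $F\ge0$ with $\mathcal MF=0$ vanishes identically.

*Two-time distributions.* Let $H_\alpha$ be the orthonormal Hermite polynomials on $\mathbb R^d$, now labelled by multi-indices, so that $e^{k\cdot x-k^2/2}=\sum k^\alpha H_\alpha(x)/\sqrt{\alpha!}$. Define

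$$K_{\alpha\beta}(t)=\langle H_\alpha(X_1(0))\,H_\beta(X_1(-t))\rangle$$

Expanding Eq. (7) for two independent atoms gives

$$\mathcal M[K_{\alpha\beta}K_{\alpha'\beta'}]=\frac{\delta_{\alpha\beta}\,\delta_{\alpha'\beta'}}{|\alpha|+|\alpha'|+1} \tag{10}$$

Thus $\mathcal MK_{\alpha\beta}^2=0$ for $\alpha\neq\beta$, and $\mathcal M(K_{\alpha\alpha}-K_{\alpha'\alpha'})^2=0$ for $|\alpha|=|\alpha'|$. By completeness of the Hermite polynomials there are functions $c_q(t)$ such that

$$\langle H_\beta(X_1(-t))\mid X_1(0)=x\rangle=c_{|\beta|}(t)\,H_\beta(x) \tag{11}$$

Expansions of this type were characterized by Sarmanov and Bratoeva [11], and the next argument adapts their use of positivity.

Write $c=c_1$, and let $\xi$ and $\xi_0$ be the first Cartesian components of $X_1(-t)$ and $X_1(0)$. By Eq. (11) the conditional variance of $\xi$ is $(c_2-c^2)\xi_0^2+1-c_2$. It is non-negative, so $c_2\ge c^2$. But Eq. (10) gives $\mathcal Mc_2=\mathcal Mc^2=1/3$, and therefore $c_2=c^2$.

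Consequently the residual $\zeta=\xi-c\xi_0$ has a constant conditional second moment. By Eq. (11), $\langle\zeta^j|X_1(0)\rangle$ is a polynomial in $\xi_0$ of degree at most $j$. For $j\ge1$ the Cauchy-Schwarz inequality

$$\langle\zeta^j|X_1(0)\rangle^2\le\langle\zeta^2|X_1(0)\rangle\,\langle\zeta^{2j-2}|X_1(0)\rangle$$

lowers this bound to $j-1$. Hence the coefficient of $\xi_0^q$ in $\langle(c\xi_0+\zeta)^q|X_1(0)\rangle$ is $c^q$. According to Eq. (11) the same coefficient is $c_q$, so $c_q=c^q$.

Summing the generating function now gives

$$\langle e^{k\cdot X_1(0)+l\cdot X_1(-t)}\rangle=\exp[k^2/2+l^2/2+c(t)\,k\cdot l]$$

Thus, for each single $t>0$, the vector

$$Z(t)=X_1(-t)-c(t)X_1(0) \tag{12}$$

is Gaussian and independent of $X_1(0)$.

*Multi-time regressions.* Fix real vectors $a_1,\dots,a_n$ and put

$$A_k=\sum_{j=1}^na_j\cdot X_k(-t_j) \tag{13}$$

Fix also a multi-index $\alpha\ne0$, and let $J_q=\langle H_\alpha(X_1(0))A_1^q\rangle$. We claim that $J_q=0$ for $q<|\alpha|$. This is clear for $q=0$.

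For $0<q<|\alpha|$ use Eq. (9) with $\varphi=H_\alpha(r_1)H_\alpha(r_2)$ and $F=(\sum a_j\cdot z_j)^{2q}$. The right side vanishes, because $\varphi$ is orthogonal to all polynomials of degree below $2|\alpha|$. On the left $F=(A_1+iA_2)^{2q}$, and independence gives

$$\sum_{j=0}^{2q}\binom{2q}{j}i^{2q-j}\,\mathcal M[J_jJ_{2q-j}]=0$$

If $J_j=0$ for all $j<q$, only the middle term remains. Then $\mathcal MJ_q^2=0$, so $J_q=0$, and the claim follows by induction.

Since $\alpha$ is arbitrary, the Hermite expansion of $\langle A_1^q|X_1(0)=x\rangle$ terminates. This conditional moment is therefore a polynomial in $x$ for every $q$.

*Gaussianity.* Consider

$$Y=\sum_ja_j\cdot Z(t_j)=A_1-\lambda\cdot X_1(0),\qquad\lambda=\sum_jc(t_j)a_j$$

By the binomial formula, the conditional moments of $Y$ given $X_1(0)=x$ are polynomials in $x$. Each $Z(t_j)$ separately is independent of $X_1(0)$, so the conditional Minkowski inequality gives

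$$\langle|Y|^q\mid X_1(0)\rangle^{1/q}\le\sum_j\langle|a_j\cdot Z(t_j)|^q\rangle^{1/q}$$

These polynomials are thus bounded, and hence constant. Since $Y$ has all exponential moments, the series for its conditional characteristic function converges and does not depend on $x$. Therefore $Y$ is independent of $X_1(0)$.

Suppose that the values of $X_1$ at any $n$ times are jointly Gaussian, which is true for $n=1$. Given $n+1$ distinct times, shift the latest one to zero and call the others $-t_j$. The sum $A_1=Y+\lambda\cdot X_1(0)$ is Gaussian by hypothesis, and its second term is Gaussian and independent of the first. Division of characteristic functions shows that $Y$ is Gaussian. Then

$$A_1+a_0\cdot X_1(0)=Y+(\lambda+a_0)\cdot X_1(0)$$

is Gaussian for every $a_0$, which completes the induction. Hence $X_1$, and with it $f_1=(L+\kappa)X_1$, is a centred Gaussian process whose covariance is a multiple of the unit tensor.

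*The spectrum.* We restore the physical units. Let $S$ be the spectral measure of one component of the force. It is even and independent of $\kappa$. For all small $\kappa$ the Boltzmann variance requires

$$\int\frac{S(d\omega)}{(\kappa-m\omega^2)^2+\gamma^2\omega^2}=\frac{k_BT}{\kappa}$$

The white spectrum $S_0=\gamma k_BT\,d\omega/\pi$ satisfies this relation, so the integral vanishes for $\nu=S-S_0$. If $m=0$, uniqueness of the Stieltjes transform in the variable $\omega^2$ gives $\nu=0$.

If $m>0$, put $b=\gamma/m$ and $\kappa=ms(b-s)$. The denominator becomes $m^2(\omega^2+s^2)(\omega^2+(b-s)^2)$. The function

$$g(s)=\int\Big[\frac1{\omega^2+s^2}-\frac1{\omega^2+b^2/4}\Big]\nu(d\omega)$$

is analytic for $\operatorname{Re}s>0$, because $\int(1+\omega^4)^{-1}|\nu|(d\omega)<\infty$. Our condition says that $g(s)=g(b-s)$ for small $s>0$. By analytic continuation this holds throughout $0<\operatorname{Re}s<b$, and it extends $g$ to an entire function.

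For $\operatorname{Re}s\ge b/2$ one has $1+|\omega|\le C(1+|s|)|s\pm i\omega|$, so $|g(s)|\le C'(1+|s|)^4$. By the symmetry and the Liouville theorem, $g$ is a polynomial. Dominated convergence gives $g(s)/s^2\to0$ as $s\to+\infty$, so its degree is at most one. The symmetry makes it constant, and $g(b/2)=0$.

Thus the Stieltjes transform in $\omega^2$ of the even measure $\nu(d\omega)/(\omega^2+b^2/4)$ vanishes, and again $\nu=0$. This is Eq. (2), and Theorem 1 is proven.

**Friction with memory**

For Eq. (3) the function $h$ may change sign in every trap, and then $\mathcal MF=0$ does not imply $F=0$ for all $F\ge0$. We show that the implication survives in weak traps when $F$ depends only on time differences.

The Laplace transform of $h$ is $1/[s\Delta(s)+\kappa]$, where $\Delta(s)=ms+\Gamma(s)$. By Eq. (4) and the Poisson formula, $\operatorname{Re}\Delta>0$ in the closed right half-plane. The function $\Gamma$ is analytic and bounded in a slightly larger half-plane. Hence there is $\delta>0$ such that $\Delta$ has no zeros for $\operatorname{Re}s\ge-\delta$, and $|s\Delta(s)|\ge\text{const}\cdot(1+|s|^2)$ on the line $\operatorname{Re}s=-\delta$.

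By the Rouché theorem, for small $\kappa$ the transform has exactly one pole in this half-plane. It lies at a real point $-\mu<0$. As $\kappa\to0$, one has $\mu\to0$, and the residue $B$ tends to $1/\Gamma(0)>0$. Shifting the inversion contour to $\operatorname{Re}s=-\delta$ gives

$$h(t)=Be^{-\mu t}[1+\eta(t)],\qquad|\eta(t)|\le Ce^{-\delta t/2}$$

with $C$ independent of small $\kappa$. Consequently, for all $\tau_1,\dots,\tau_n\ge0$,

$$W(\tau)=\int_0^\infty\prod_{j=1}^nh(s+\tau_j)\,ds\ \ge\ B^ne^{-\mu\sum\tau_j}\Big(\frac1{n\mu}-C_n\Big)$$

where $C_n$ depends only on $n$, $C$ and $\delta$. So there is $\kappa_n>0$ such that $W>0$ whenever $\kappa<\kappa_n$.

Let $F\ge0$ be bounded, continuous and invariant under a common shift of its $n$ arguments. Substituting $t_j=s+\tau_j$ with $s=\min t_j$ shows that $\mathcal MF$ is the integral of $FW$ over the faces $\min\tau_j=0$. Therefore, for $\kappa<\kappa_n$, the equality $\mathcal MF=0$ implies $F=0$.

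Fix $n$ and $\kappa<\kappa_n$, and return to the units $\kappa=k_BT=1$. With $A_k$ from Eq. (13), put $D_q=\langle(A_1+iA_2)^q\rangle$ for $q\ge1$. By stationarity $D_q$ depends only on time differences.

Apply Eq. (9) for four atoms, with $\varphi=1$ and the polynomial whose value on the trajectory is $(A_1+iA_2)^q(A_3+iA_4)^q$. The right side vanishes by Eq. (8) with $\alpha=\beta=0$. Hence $\mathcal MD_q^2=0$. Exchanging the identical atoms 1 and 2 gives

$$\overline{D_q}=(-i)^q\langle(A_2+iA_1)^q\rangle=(-i)^qD_q$$

It follows that $\mathcal M|D_q|^2=0$, and so $D_q=0$ for all $q\ge1$.

The function $\Phi(s)=\langle e^{sA_1}\rangle$ is entire and satisfies $|\Phi(s)|\le\exp(C|s|^2)$ by the Hölder inequality. We have just shown that

$$\Phi(s)\,\Phi(is)=\langle e^{s(A_1+iA_2)}\rangle=1$$

Thus $\Phi$ has no zeros. By the Hadamard factorization theorem it is the exponential of a polynomial of degree at most two. Therefore all $n$-time distributions of $X_1$ are Gaussian when $\kappa<\kappa_n$.

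Finally, test the force against a smooth compactly supported function $\psi$. Then $f_1(\psi)=\int X_1\cdot\tilde\psi\,dt$, where $\tilde\psi=(L+\kappa)^*\psi$ is integrable. This variable does not depend on $\kappa$, and it has all exponential moments by the Jensen inequality. For any $n\ge3$ choose $\kappa<\kappa_n$. The $n$-th cumulant of $f_1(\psi)$ is an integral of $n$-time cumulants of $X_1$, and so it vanishes. Hence $f_1(\psi)$ is Gaussian, which proves Theorem 2.

Theorem 2 does not derive the covariance of the force. When FDT is imposed, as is usual for the GLE [3, 9], it determines the whole law of the force. Both proofs use independent copies of the noise and perturbations depending on all coordinates of the atoms involved. They do not decide the case of one particle on a line, or of one particle with dependent force components.

## Appendix

This appendix shows that a white noise can reproduce the equilibrium of every harmonic molecule of a given size without being Gaussian. Non-Gaussian distributions with prescribed Gaussian projections are known in finite dimensions [12, 13]. We adapt that idea to the response functions of harmonic systems.

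*Theorem 3. For every $N$ and $d$ there is a stationary non-Gaussian force, satisfying Eq. (2) and having a continuous time integral, for which Eq. (1) with $m>0$ has exactly the Maxwell-Boltzmann stationary distribution in every positive definite quadratic potential.*

Put $M=2Nd$ and $n=2M+2$, and define on $\mathbb R^n$ the homogeneous polynomial of degree $M+2$

$$Q(k)=k_n\det(k_{i+j+1})_{i,j=0}^M$$

Let $p_v$ be the centred Gaussian density on $\mathbb R^n$ with covariance $v\mathbb I$. The ratio $Q(\partial)p_{1/2}/p_1$ is bounded. Hence, for small $\theta\neq0$, the function $p=p_1+\theta Q(\partial)p_{1/2}$ is a probability density different from $p_1$. Its characteristic function is

$$\hat p(k)=e^{-k^2/2}+\theta(-i)^{M+2}Q(k)\,e^{-k^2/4} \tag{A1}$$

so its first and second moments are those of $p_1$.

Divide the time axis into blocks of $n$ unit intervals. In each block, independently, draw the $n$ increments of a process $\mathcal B$ from $p$, and interpolate them by independent Brownian bridges. Then shift the whole grid by an independent phase, uniform on $[0,n]$. Take the $Nd$ components of $f$ as independent copies of $\sqrt{2\gamma k_BT}\,\dot{\mathcal B}$. This force is stationary and satisfies Eq. (2).

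If $\dot{\mathcal B}$ were Gaussian, it would be the standard Gaussian white noise. The law of that noise is ergodic under the shift by $n$, so it cannot be a mixture of other laws invariant under this shift. But the conditional laws of $\dot{\mathcal B}$ given the phase are invariant under it, and they differ from the Gaussian law because $p\ne p_1$. Thus the force is not Gaussian.

Given the phase, one block contributes to $\langle\exp(i\int u\,d\mathcal B)\rangle$ the factor

$$\exp\Big(-\frac12\int_{\text{block}}u^2dt\Big)\,e^{k^2/2}\,\hat p(k) \tag{A2}$$

where $k_j$ is the integral of $u$ over the $j$-th interval of the block. By Eq. (A1) this equals the Gaussian factor whenever $Q(k)=0$.

In a positive definite quadratic potential, every linear combination of the components of $R(0)$ and $\dot R(0)$ is a sum of independent integrals $\int u\,d\mathcal B$. Each kernel $u$ vanishes for $t>0$. For $t<0$ it has the form $u(t)=a\cdot e^{-tE}v$, where $E$ is the stable $M\times M$ matrix of the equations of motion.

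There are two cases for a block. If its first $n-1$ intervals lie in $t\le0$, then $k_j=a\cdot e^{-jE}v'$ for $j\le n-1$ and some vector $v'$. The Hankel matrix in $Q$ then has rank at most $M$, and its determinant vanishes. Otherwise the last interval lies in $t>0$, and $k_n=0$.

In both cases $Q(k)=0$, so all factors (A2) take their Gaussian values. The joint distribution of $R(0)$ and $\dot R(0)$ is therefore the same as for Gaussian white noise, namely the Maxwell-Boltzmann distribution. This proves Theorem 3. By Theorem 1, for $N\ge2$ this force must violate the Boltzmann distribution in some weakly anharmonic potential.

**References**

1. R. Tsekov, Brownian motion of molecules: the classical theory, arXiv preprint (May 2010).
2. H. Risken, *The Fokker-Planck Equation*, Springer, Berlin, 1989.
3. R. Kubo, Rep. Prog. Phys. 29 (1966) 255.
4. C. Pezzotti, M. Giona, G. Procopio, arXiv:2412.19167.
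5. P. Mazur, D. Bedeaux, Physica A 173 (1991) 155.
6. M. H. Vainstein, J. M. Rubí, arXiv:cond-mat/0702358.
7. I. Eliazar, J. Klafter, J. Stat. Phys. 111 (2003) 739.
8. P. Reimann, Chem. Phys. 268 (2001) 337.
9. A. V. Plyukhin, arXiv:2601.16114.
10. M. de Bondt, A. van den Essen, Proc. Amer. Math. Soc. 133 (2005) 2201.
11. O. V. Sarmanov, Z. N. Bratoeva, Theory Probab. Appl. 12 (1967) 470.
12. J. A. Cuesta-Albertos, R. Fraiman, T. Ransford, J. Theoret. Probab. 20 (2007) 201.
13. B. G. Manjunath, K. R. Parthasarathy, arXiv:1108.1647.
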